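\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\title[Non-profinite bounded cohomology]{Non-profinite bounded cohomology\\ from labeled Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\providecommand{\R}{\mathbb{R}}
\providecommand{\Q}{\mathbb{Q}}
\providecommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\begin{abstract}
Echtler and Kammeyer classified the higher rank Lie groups whose lattices show that second bounded cohomology is not a profinite invariant. We give a simpler proof. One explicit construction over the Gaussian integers produces the lattices in \(\SO^0(n,2)\) for \(n \ge 6\), in \(E_{6(-14)}\), and in \(E_{7(-25)}\). In place of Galois cohomology, it uses that \(-1\) is a sum of two squares in \(\Z_p\) for odd \(p\) and that \(-7\) is a square in \(\Z_2\). The converse follows from superrigidity, one Chebotarev prime, and one application of Brauer reciprocity.
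\end{abstract}

\maketitle

\section{Introduction}

An invariant of finitely generated residually finite groups is \emph{profinite} if it can be read off from the profinite completion. Arithmetic groups show that many invariants are not, among them property~\((T)\)~\cite{Aka} and the Euler characteristic~\cite{KKRS}. D.\,Echtler and H.\,Kammeyer~\cite{EK} proved the same for second bounded cohomology and found all higher rank Lie groups whose lattices witness this. In types \(D_4\), \(E_6\), and \(E_7\), their lattices come from existence theorems in Galois cohomology. We will write down lattices for all types at once, taking the following observation as our model.

\begin{lemma} \label{lemma:model}
The hermitian forms \(\langle 1,7 \rangle\) and \(\langle -1,-7 \rangle\) are isometric over \(\Z_p[i] = \Z_p[X]/(X^2+1)\) for every prime \(p\).
\end{lemma}

Indeed, if \(p\) is odd, then \(x^2+y^2=-1\) is solvable modulo \(p\), hence in \(\Z_p\), and we rescale both coordinates by \(x+iy\). If \(p=2\), then \(-7 \equiv 1 \bmod 8\) is the square of a unit. So the forms rescale to \(\langle 1,-1 \rangle\) and \(\langle -1,1 \rangle\), and we swap the coordinates. The point of this proof is that it only rescales and permutes, and both operations make sense in every Chevalley group.

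\medskip
We adopt the terminology of~\cite{EK}. A \emph{higher rank Lie group} is the group of real points of a connected almost \(\R\)-simple linear algebraic \(\R\)-group of real rank at least two. Lie groups with isomorphic Lie algebras are called \emph{isogenous}. A higher rank Lie group \(G\) \emph{exhibits non-profinite second bounded cohomology} if there are a higher rank Lie group \(H\) and lattices \(\Gamma \le G\) and \(\Lambda \le H\) with
\[ \widehat{\Gamma} \cong \widehat{\Lambda}, \qquad H^2_b(\Gamma;\R) \neq 0, \qquad H^2_b(\Lambda;\R) = 0. \]

\begin{theorem}[Echtler--Kammeyer] \label{thm:main}
The higher rank Lie groups that exhibit non-profinite second bounded cohomology are precisely those isogenous to one of
\[ \SO^0(n,2) \ \ (n \ge 6), \qquad E_{6(-14)}, \qquad E_{7(-25)}. \]
\end{theorem}

As in~\cite{EK}, bounded cohomology enters only through a theorem of Burger--Monod \cite[Corollary~1.6]{BM} and Monod--Shalom \cite[Theorem~1.4]{MS}. Call \(G\) \emph{hermitian} if its symmetric space is, or equivalently, if a maximal compact subgroup has infinite center. For a lattice \(\Gamma\) in the identity component \(G^0\), the theorem says that \(H^2_b(\Gamma;\R)\) is the line spanned by the bounded K\"ahler class if \(G\) is hermitian, and is zero otherwise. For an arbitrary lattice \(\Gamma \le G\), transfer gives \(H^2_b(\Gamma;\R) = H^2_b(\Gamma \cap G^0;\R)^\Gamma\). An element \(g\) of a hermitian group fixes the K\"ahler class if \(\Ad g \in \Ad G^0\). Otherwise it acts antiholomorphically\footnote{A holomorphic element that fixes a point centralizes the central circle of the isotropy group in \(G^0\). In the adjoint group, the centralizer of this torus is compact and Zariski connected, hence connected.} and negates the class. Therefore
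\begin{equation} \label{eq:criterion}
H^2_b(\Gamma;\R) \neq 0 \iff G \text{ is hermitian and } \Ad \Gamma \subset \Ad G^0.
\end{equation}
The last condition, which fails for \(\SO(n,2)(\Z)\), is not discussed in~\cite{EK}. Since the definition allows disconnected groups, we take care of it in Proposition~\ref{prop:component}. Readers who only consider lattices in identity components can skip that step.

\medskip
Here is the plan of the proof. A labeling of a Dynkin diagram by nonzero rational numbers defines a \(\Q\)-group, just as a diagonal hermitian form defines a special unitary group. The labelings
\[ (-1,7,1,1,\dots,1) \quad \text{and} \quad (1,7,-1,1,\dots,1) \]
give the same group over every \(\Z_p\), for the same reasons as in Lemma~\ref{lemma:model}, but only the first is hermitian over \(\R\). This covers every group in the theorem except \(\SO^0(6,2)\), for which a second pair of labelings does the job. The congruence subgroup property then provides the lattices. For the converse, superrigidity shows that the \(\Q\)-groups behind \(\Gamma\) and \(\Lambda\) agree over every \(\Q_p\). A prime whose Frobenius is complex conjugation settles the unitary groups, and Brauer reciprocity settles all other cases together.

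The deep results we quote are thus~\eqref{eq:criterion}, Margulis' theorems, strong approximation, finiteness of the congruence kernel of isotropic groups, Chebotarev's theorem, and Brauer reciprocity. The proof in~\cite{EK} rests on all of these, too. In addition, it calls on the existence of forms with prescribed localizations and rank, the Hasse principle, Kneser's vanishing theorem, tables of real Galois cohomology, the exact value of the metaplectic kernel, results on arithmetically equivalent fields, and the profiniteness of the dimension of the symmetric space modulo four~\cite{KKRS}. We invoke none of these.

\medskip
Let us record related work and the origin of the ideas we use. Du, Hao, and Zhu~\cite{DHZ} recently studied which pairs of real forms contain profinitely isomorphic cocompact lattices. Their classification leaves out type \(E_6\), reaches \(\SO^0(6,2)\) by quadratic forms over a cubic field, and draws its obstructions from~\cite{EK} and~\cite{KKRS}. Baumann and Kammeyer~\cite{BK} analyze locally isomorphic groups outside type \(D_4\) by Galois cohomology and Poitou--Tate duality.

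Changing signs in a way that no finite prime detects is Aka's trick~\cite{Aka}, which already gives the short argument for \(n \ge 7\) in~\cite{EK}. Our labels are the structure constants of groups split by a quadratic extension, as in the work of Weisfeiler~\cite{Weisfeiler} and Chernousov~\cite{Chernousov}. Over \(\R\) they amount to Vogan diagrams, and our sign changes are the known moves on these~\cite{CH}. Applying a diagram symmetry at some places only is also a known device, see for instance~\cite{Kammeyer}. In the converse, Proposition~\ref{prop:local} is a one-prime version of the adelic superrigidity of Kammeyer and Kionke~\cite{KK-adelic}, and the use of Brauer reciprocity in types \(C_n\) and \(D_n\) is taken from~\cite{EK}. Phrasing it with Tits algebras~\cite{Tits} merges these two cases and covers \(B_3\) as well. Our main contribution is the pair of examples in Proposition~\ref{prop:pairs}.

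\medskip
Section~\ref{section:if} constructs the lattices and Section~\ref{section:onlyif} excludes all other groups.

\section{Proof of Theorem~\ref{thm:main}---the ``if'' direction} \label{section:if}

Let \(\bS\) be the simply-connected Chevalley group scheme over \(\Z\) of an irreducible root system with simple roots \(\alpha_1, \dots, \alpha_r\) and root lattice \(Q\). Let \(x_\alpha\) be the root subgroups given by a Chevalley basis. We need three standard kinds of automorphisms, see~\cite{Steinberg}.
\begin{itemize}
\item The Chevalley involution \(\omega\) sends \(x_\alpha(t)\) to \(x_{-\alpha}(-t)\). On the subgroup \(\SL_2\) of each root, it is the inverse transpose.
\item For a commutative ring \(R\) and a homomorphism \(a \colon Q \to R^\times\), the diagonal automorphism \(d_a\) of \(\bS_R\) sends \(x_\alpha(t)\) to \(x_\alpha(a(\alpha)t)\). We have \(\omega d_a = d_a^{-1} \omega\).
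\item A simple reflection or diagram symmetry \(w\) lifts to an automorphism \(\dot w\) over \(\Z\) with \(\dot w \omega = \omega \dot w\) and \(\dot w d_a \dot w^{-1} = d_{a \circ w^{-1}}\). For the reflection \(s_j\), conjugate with the \(\omega\)-fixed element \(\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)\) of the subgroup \(\SL_2\) of \(\alpha_j\). For a diagram symmetry, take the graph automorphism \(x_{\pm\alpha_j}(t) \mapsto x_{\pm w\alpha_j}(t)\).
\end{itemize}

A \emph{labeling} is a homomorphism \(a \colon Q \to \Q^\times\). We write it as the tuple of its values \(a_j = a(\alpha_j)\) on the nodes of the Dynkin diagram. Put \(R[i] = R[X]/(X^2+1)\), with conjugation denoted by a bar. For a \(\Q\)-algebra \(R\), we define
\[ \bG_a(R) = \{ g \in \bS(R[i]) \colon \sigma_a(g) = g \}, \quad \text{where} \quad \sigma_a(g) = d_a \omega (\bar g). \]
As \(d_a\omega\) is an involution defined over \(\Q\), this is a \(\Q\)-group that becomes isomorphic to \(\bS\) over \(\Q(i)\). So \(\bG_a\) is simply-connected and absolutely almost simple. Its integral points are
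\[ \bG_a(\Z) = \bG_a(\Q) \cap \bS(\Z[i]) \quad \text{and} \quad \bG_a(\Z_p) = \bG_a(\Q_p) \cap \bS(\Z_p[i]). \]
If some label \(a_j\) equals \(-1\), then \(\bG_a\) is \(\Q\)-isotropic, because the subgroup \(\SL_2\) of \(\alpha_j\) contributes the special unitary group of the isotropic form \(\langle 1,-1 \rangle\).

\begin{proposition} \label{prop:moves}
Let \(R = \Z_p\) or \(R = \R\). The topological groups \(\bG_a(R)\) and \(\bG_b(R)\) are isomorphic in each of the following cases.
\begin{enumerate}
\item[(i)] Every \(b_j/a_j\) is a unit and a sum of two squares in \(R\).
\item[(ii)] \(b = a \circ w^{-1}\) for a simple reflection or diagram symmetry \(w\).
\end{enumerate}
\end{proposition}

\begin{proof}
In case~(i), we have \(b = z \bar z a\) for some \(z \colon Q \to R[i]^\times\), and hence \(d_z \sigma_a d_z^{-1} = d_z d_{\bar z} \sigma_a = \sigma_b\). In case~(ii), we have \(\dot w \sigma_a \dot w^{-1} = \sigma_b\). Both \(d_z\) and \(\dot w\) preserve \(\bS(R[i])\).
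\end{proof}

We write \(a \sim b\) for move~(i) and an arrow for move~(ii). We will only apply \(s_j\) if \(a_j = -1\) and all edges at node \(j\) are simple. Then \(s_j\) changes the signs of the labels next to \(j\) and nothing else.

Over \(\R\), only the signs of the labels matter by~(i). Let \(\varepsilon_j\) be the labeling with \(-1\) at node \(j\) and \(1\) elsewhere.

\begin{proposition} \label{prop:real}
The group \(\bG_{\varepsilon_j}(\R)\) is hermitian if and only if \(\alpha_j\) has coefficient one in the highest root. If \(\bS = \operatorname{Spin}_N\) with the usual numbering of nodes and \(N - 2j \ge 3\), it is isogenous to \(\SO^0(N-2j,2j)\).
\end{proposition}

\begin{proof}
The involution \(g \mapsto \omega(\bar g)\) defines the compact real form of \(\bS(\CC)\) and commutes with \(d_{\varepsilon_j}\). So \(d_{\varepsilon_j}\) is a Cartan involution of \(\bG_{\varepsilon_j}(\R)\). Its fixed group \(K\) has rank \(r\), and the roots of \(K\) are those in which \(\alpha_j\) has an even coefficient. They include all simple roots other than \(\alpha_j\). Hence \(K\) has infinite center exactly if no root has a nonzero even coefficient at \(\alpha_j\). This gives the first claim, as the highest root is reached by adding one simple root at a time. For the second claim, note that \(\alpha_j\) has coefficient \(c_1 + \dots + c_j\) in a root with standard coordinates \((c_1, \dots, c_r)\). So \(d_{\varepsilon_j}\) acts on \(\mathfrak{so}(N)\) as conjugation by \(\operatorname{diag}(-I_{2j}, I_{N-2j})\).
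\end{proof}

\begin{proposition} \label{prop:pairs}
For each group \(G\) in Theorem~\ref{thm:main}, there are labelings \(a\) and \(b\), both containing the label \(-1\), such that \(\bG_a(\R)\) is isogenous to \(G\), the group \(\bG_b(\R)\) has higher rank and is not hermitian, and \(\bG_a(\Z_p) \cong \bG_b(\Z_p)\) for all primes \(p\).
\end{proposition}

\begin{proof}
In both pairs below, \(a\) and \(b\) agree up to signs. So move~(i) takes care of all odd primes, and only \(\Z_2\) and \(\R\) need to be checked.

Unless \(G\) is isogenous to \(\SO^0(6,2)\), it has type \(B_r\) with \(r \ge 4\), \(D_r\) with \(r \ge 5\), \(E_6\), or \(E_7\). In the classical types, we use the usual numbering. In the exceptional types, let \(1,2,3\) be the first three nodes on a longest arm, counted from its free end. In all cases, node \(2\) is joined only to the nodes \(1\) and \(3\), by simple edges. Set
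\[ a = (-1,7,1,1,\dots,1), \qquad b = (1,7,-1,1,\dots,1). \]
Over \(\Z_2\), where \(-7\) is the square of a unit, we have
\[ a \sim (-1,-1,1,1,\dots,1) \xrightarrow{\ s_2\ } (1,-1,-1,1,\dots,1) \sim b. \]
Over \(\R\), we have \(a \sim \varepsilon_1\) and \(b \sim \varepsilon_3\). The coefficients of the highest root begin with \(1,2,2\) in the classical types and with \(1,2,3\) in the exceptional types. By Proposition~\ref{prop:real}, \(\bG_a(\R)\) is hermitian and \(\bG_b(\R)\) is not. In the classical types, these groups are isogenous to \(\SO^0(n,2)\) and \(\SO^0(n-4,6)\) with \(n \ge 7\). In types \(E_6\) and \(E_7\), the only hermitian forms are \(E_{6(-14)}\) and \(E_{7(-25)}\), and every noncompact form has higher rank.

For \(\SO^0(6,2)\), take the diagram \(D_4\) with central node \(2\) and set
\[ a = (1,-1,-1,-7), \qquad b = (1,-1,1,7). \]
Over \(\Z_2\), the diagram symmetry that swaps the last two nodes gives
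\[ a \sim (1,-1,-1,1) \longrightarrow (1,-1,1,-1) \sim b. \]
Over \(\R\), we have \(b \sim \varepsilon_2\) and
\[ a \sim (1,-1,-1,-1) \xrightarrow{\ s_2\ } (-1,-1,1,1) \xrightarrow{\ s_1\ } (-1,1,1,1) = \varepsilon_1. \]
So \(\bG_a(\R)\) is isogenous to \(\SO^0(6,2)\) and \(\bG_b(\R)\) to \(\SO^0(4,4)\).
\end{proof}

The passage to lattices is the usual one. If \(\bG\) is a simply-connected absolutely almost simple \(\Q\)-isotropic group of real rank at least two, then the natural map
\[ \widehat{\bG(\Z)} \longrightarrow \textstyle\prod_p \bG(\Z_p) \]
is onto by strong approximation \cite[Theorem~7.12]{PR} and has finite kernel by the congruence subgroup property \cite{Raghunathan1, Raghunathan2}, see also \cite[Theorem~2.4]{KK-rigidity}. For \(a\) and \(b\) as in Proposition~\ref{prop:pairs}, the profinite completions of \(\bG_a(\Z)\) and \(\bG_b(\Z)\) thus map onto the same profinite group with finite kernels. Choose open subgroups \(U\) and \(V\) of the two completions that meet these kernels trivially, with \(U\) also meeting the finite center of \(\bG_a\) trivially. Shrink them so that their images agree. Then \(\Gamma = \bG_a(\Z) \cap U\) and \(\Lambda = \bG_b(\Z) \cap V\) satisfy
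\[ \widehat{\Gamma} \cong U \cong V \cong \widehat{\Lambda}. \]
Being arithmetic, they are lattices in \(\bG_a(\R)\) and in \(H = \bG_b(\R)\). As \(\bG_a\) is simply-connected, there is a finite central covering \(\bG_a(\R) \to G^0\), and it embeds \(\Gamma\) as a lattice in \(G^0\). By~\eqref{eq:criterion}, we have \(H^2_b(\Gamma;\R) \neq 0\) and \(H^2_b(\Lambda;\R) = 0\), as required.

\section{Proof of Theorem~\ref{thm:main}---the ``only if'' direction} \label{section:onlyif}

Let \(\Gamma \le G\) and \(\Lambda \le H\) be lattices in higher rank Lie groups with \(\widehat{\Gamma} \cong \widehat{\Lambda}\) and \(H^2_b(\Gamma;\R) \neq 0\). Suppose that \(G\) is not among the groups in Theorem~\ref{thm:main}. Since \(G\) is hermitian, Cartan's classification \cite[Section~X.6]{Helgason} shows that it is isogenous to one of
\begin{gather*}
\SU(n,m) \ \ (n,m \ge 2), \qquad \Sp(n,\R) \ \ (n \ge 2), \\
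\SO^*(2n) \ \ (n \ge 5), \qquad \SO^0(5,2).
\end{gather*}
Here we used \(\mathfrak{so}(3,2) \cong \mathfrak{sp}(2,\R)\), \(\mathfrak{so}(4,2) \cong \mathfrak{su}(2,2)\), and \(\mathfrak{so}^*(8) \cong \mathfrak{so}(6,2)\). We will verify both conditions in~\eqref{eq:criterion} for \(\Lambda \le H\).

By Margulis arithmeticity \cite[Theorem~IX.1.11]{Margulis}, there is an adjoint \(\Q\)-simple group \(\bG\) which over \(\R\) is the product of the adjoint form of \(G\) and compact factors, such that \(\Ad \Gamma\) is commensurable with the projection of \(\bG(\Z)\). The projection is injective on \(\bG(\Q)\), and since \(\bG\) is adjoint, the image of \(\bG(\Q)\) is the full commensurator~\cite{Borel}. So \(\Ad \Gamma\) is identified with an arithmetic subgroup \(\Gamma' \le \bG(\Q)\). In the same way, we obtain \(\Lambda' \le \bH(\Q)\). Both subgroups are Zariski dense~\cite{Borel}. Let \(\widetilde{\bG}\) and \(\widetilde{\bH}\) be the simply-connected covers.

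We use superrigidity in the following form \cite[Chapter~VIII, Theorem~B]{Margulis}. If \(\mathbf{L}\) is a linear algebraic group over a field \(F\) of characteristic zero, then every homomorphism from an arithmetic subgroup of \(\widetilde{\bG}\) to \(\mathbf{L}(F)\) agrees on a finite index subgroup with an \(F\)-homomorphism \(\widetilde{\bG} \to \mathbf{L}\).

\begin{proposition} \label{prop:local}
For every prime \(p\), there is a \(\Q_p\)-isomorphism \(\varphi_p \colon \bG \to \bH\) that maps the \(p\)-adic closure of \(\Gamma'\) onto that of \(\Lambda'\).
\end{proposition}

\begin{proof}
The closure \(\overline{\Lambda'} \subset \bH(\Q_p)\) is profinite, so we have a homomorphism
\[ \rho \colon \Gamma \longrightarrow \widehat{\Gamma} \cong \widehat{\Lambda} \longrightarrow \overline{\Lambda'} \]
with dense image. Thus \(\rho\) maps every finite index subgroup onto a Zariski dense subgroup of \(\bH\). As \(\bH\) has trivial center, \(\rho\) factors through \(\Gamma'\). The \(\Q_p\)-homomorphism \(\widetilde{\bG} \to \bH\) given by superrigidity is onto, so it likewise factors through some \(\varphi_p \colon \bG \to \bH\). We have \(\varphi_p = \rho\) on a finite index normal subgroup \(\Gamma_1 \le \Gamma'\). For each \(\gamma \in \Gamma'\), the element \(\rho(\gamma)^{-1}\varphi_p(\gamma)\) then centralizes \(\rho(\Gamma_1)\) and is therefore trivial. So \(\varphi_p\) maps the compact group \(\overline{\Gamma'}\) onto \(\overline{\Lambda'}\). Finally, \(\dim \bG \ge \dim \bH\), and equality holds by symmetry. Hence \(\varphi_p\) has finite kernel, which is trivial because \(\bG\) is adjoint.
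\end{proof}

Next we choose a prime that imitates the real place. Let \(E \subset \CC\) be a finite Galois extension of \(\Q\) that splits \(\bG\) and \(\bH\). The preimages of \(\Gamma'\) and \(\Lambda'\) in \(\widetilde{\bG}(\CC)\) and \(\widetilde{\bH}(\CC)\) are finitely generated groups of algebraic points, so we may assume that they consist of \(E\)-points. Let \(c \in \operatorname{Gal}(E/\Q)\) be complex conjugation. By Chebotarev's theorem, some place of \(E\) over some prime \(\ell\) has decomposition group \(\langle c \rangle\). Embedding \(E\) in \(\overline{\Q}_\ell\) by means of this place, we have
\begin{equation} \label{eq:prime}
E \cap \Q_\ell = E^{\langle c \rangle} = E \cap \R.
\end{equation}

\begin{proposition} \label{prop:hermitian}
The group \(H\) is hermitian.
\end{proposition}

\begin{proof}
The Galois groups of \(\Q_\ell\) and of \(\R\) both act on the absolute Dynkin diagrams of \(\bG\) and \(\bH\) through \(\langle c \rangle\). So \(\varphi_\ell\) identifies these diagrams compatibly with complex conjugation. The real simple factors of \(\bG\) are absolutely simple, which means that \(c\) preserves each component of the diagram. The same then holds for \(\bH\). Hence \(G\) and \(H\) are real forms of the same complex simple type, and \(\bG(\R)\) and \(\bH(\R)\) have equally many compact simple factors, all of that type.

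If \(G\) is isogenous to \(\SU(n,m)\), then \(c\) flips every component. So \(H\) is an outer real form of type \(A\), thus isogenous to some \(\SU(n',m')\), and hermitian.

Otherwise the type is \(C_n\) with \(n \ge 2\), \(D_n\) with \(n \ge 5\), or \(B_3\). The complex Lie algebra of this type has a unique irreducible representation of dimension \(d\), where \(d = 2n\) in the first two cases and \(d = 8\) in the last. Let \(\mathfrak{l}\) be a form of this Lie algebra over a field \(F\) of characteristic zero. By uniqueness, the kernel of the corresponding surjection \(U(\mathfrak{l}) \otimes_F \overline{F} \to M_d(\overline{F})\) from the enveloping algebra is Galois invariant. It therefore defines a central simple quotient \(A(\mathfrak{l})\) of \(U(\mathfrak{l})\), the Tits algebra. Its formation commutes with field extensions, and it splits if and only if the representation can be realized over \(F\).

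The Lie algebra \(\mathfrak{g}\) of \(\bG\) is an absolutely simple Lie algebra over a number field \(k\), regarded over \(\Q\). For \(p \le \infty\), we add up local Brauer invariants and set
\[ \iota_p(\bG) = \sum_{v \mid p} \operatorname{inv}_v A(\mathfrak{g} \otimes_k k_v) \ \in \ \Q/\Z. \]
This depends only on the \(\Q_p\)-Lie algebra \(\mathfrak{g} \otimes_\Q \Q_p\), because the algebras \(\mathfrak{g} \otimes_k k_v\) are its simple ideals and the fields \(k_v\) are their centroids. So \(\iota_p(\bG) = \iota_p(\bH)\) for finite \(p\) by Proposition~\ref{prop:local}. Brauer reciprocity says that the local invariants of a central simple algebra over a number field sum to zero. It follows that \(\iota_\infty(\bG) = \iota_\infty(\bH)\), and here the contributions of the compact factors cancel. Thus the \(d\)-dimensional representation is real for the Lie algebra of \(G\) if and only if it is real for that of \(H\). The real forms are distributed as follows.
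\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & \text{real} & \text{quaternionic} \\ \hline
C_n & \mathfrak{sp}(n,\R) & \mathfrak{sp}(s,n-s) \\
D_n & \mathfrak{so}(s,2n-s) & \mathfrak{so}^*(2n) \\
B_3 & \mathfrak{so}(7),\ \mathfrak{so}(4,3) & \mathfrak{so}(6,1),\ \mathfrak{so}(5,2)
\end{array}
\]
The first two rows hold by the definition of these algebras. The last row is the familiar fact that for odd \(s+t\), the spin representation of \(\mathfrak{so}(s,t)\) is real exactly if \(s - t \equiv \pm 1 \bmod 8\). In each case, the Lie algebra of \(G\) is the only one of higher rank in its box. So \(H\) is isogenous to \(G\).
\end{proof}

\begin{proposition} \label{prop:component}
We have \(\Ad \Lambda \subset \Ad H^0\).
\end{proposition}

\begin{proof}
The identity component of \(\bG(\R)\) is the image of \(\widetilde{\bG}(\R)\), and likewise for \(\bH\). Since \(\Ad \Gamma \subset \Ad G^0\) and the compact factors are connected, every element of \(\Gamma'\) lifts to \(\widetilde{\bG}(\R)\). The lift is an \(E\)-point, so it is a \(\Q_\ell\)-point by~\eqref{eq:prime}. The image of \(\widetilde{\bG}(\Q_\ell)\) is an open and hence closed subgroup of \(\bG(\Q_\ell)\), so it contains the closure of \(\Gamma'\). As \(\varphi_\ell\) lifts to the simply-connected covers, Proposition~\ref{prop:local} shows that every element of \(\Lambda'\) lifts to \(\widetilde{\bH}(\Q_\ell)\). This lift is again an \(E\)-point, so it is real by~\eqref{eq:prime}. Thus \(\Lambda' \subset \bH(\R)^0\).
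\end{proof}

By~\eqref{eq:criterion}, the last two propositions give \(H^2_b(\Lambda;\R) \neq 0\). So \(G\) does not exhibit non-profinite second bounded cohomology, and Theorem~\ref{thm:main} is proved.

\end{document}
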